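\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LL}{\mathsf{LL}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A further step towards the Erd\H{o}s--Rogers problem,\\ and the limit of stepping up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^{(k)}_{t,s}(N)$ be the minimum, over $K^{(k)}_s$-free $k$-graphs with $N$ vertices, of the largest size of a vertex set spanning no $K^{(k)}_t$. A conjecture of Mubayi and Suk predicts that $f^{(4)}_{5,s}(N)=(\log\log N)^{\Theta(1)}$ for all $s\ge 6$. Du, Hu, Liu and Wang proved this for $s\ge 11$. For $6\le s\le 10$ the best upper bound, due to Lin and Niu, was $2^{O(\log\log N/\log\log\log N)}$.

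We obtain a power saving in the exponent: $f^{(4)}_{5,s}(N)\le 2^{(\log\log N)^{4/5+o(1)}}$ for all $s\ge 6$, with a corresponding bound in every higher uniformity. We also show that $11$ is the exact threshold for the Erd\H{o}s--Hajnal stepping-up construction: every $K^{(4)}_{10}$-free $4$-graph of this kind has a $K^{(4)}_5$-free set of size $(\log\log N)^{\omega(1)}$. The conjecture itself remains open for $6\le s\le 10$.
\end{abstract}

\section{Introduction}

We call a $k$-uniform hypergraph a \emph{$k$-graph} and write $K^{(k)}_s$ for the complete one with $s$ vertices. The Ramsey number $r_k(s,n)$ is the least $N$ for which every $k$-graph with $N$ vertices has a $K^{(k)}_s$ or an independent set of size $n$. Logarithms have base $2$, and $\log_{(i)}$ is the logarithm iterated $i$ times.

For fixed $s$, the growth of $r_k(s,n)$ is now known in outline. Brada\v{c} \cite{Br} showed that $r_2(s,n)=n^{s-1+o(1)}$. Conlon, Fox and Sudakov \cite{CFS1} showed that $2^{\Omega(n\log n)}\le r_3(s,n)\le 2^{O(n^{s-2}\log n)}$ for $s\ge4$. For $k\ge 4$, the last unknown tower height was determined by Du, Hu, Liu and Wang \cite{DHLW3}, who proved that $r_4(5,n)$ is double exponential; see also \cite{FLLN}.

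The problem of Erd\H{o}s and Rogers \cite{ERo} replaces independent sets by sets with no clique of a given size. For a $k$-graph $H$, let $\alpha_t(H)$ be the maximum size of a vertex set spanning no $K^{(k)}_t$. For $k\le t<s$, put
$$f^{(k)}_{t,s}(N)=\min\{\alpha_t(H): H\text{ is a $K^{(k)}_s$-free $k$-graph with $N$ vertices}\}.$$
This function is nondecreasing in $N$ and $t$, and nonincreasing in $s$. For graphs, Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} recently proved that $f^{(2)}_{t,t+1}(N)=\Theta(\sqrt{N\log N})$. For $k\ge3$, the work of Dudek and Mubayi \cite{DM} gives $f^{(k)}_{t,s}(N)\ge(\log_{(k-2)}N)^{\Omega(1)}$. Mubayi and Suk expected this to be the truth for $t=k+1$.

\begin{conjecture}[Mubayi and Suk \cite{MS}]\label{conj}
If $k\ge4$ and $s\ge k+2$, then $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

Fan, Hu, Lin and Lu \cite{FHLL} proved that $f^{(k)}_{k+1,k+2}(N)=O(\log_{(k-3)}N)$ for $k\ge5$, and reduced the conjecture to $k=4$. Du, Hu, Liu and Wang \cite{DHLW1} then confirmed it for $s\ge k+7$; in particular, $f^{(4)}_{5,s}(N)=(\log\log N)^{\Theta(1)}$ for $s\ge 11$. In \cite{DHLW2} they reached $s=6$ for the variant in which $K^{(4)}_5$ has one edge removed. In the remaining range $k+2\le s\le k+6$, the best upper bound we know of is that of Lin and Niu \cite{LN}:
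\begin{equation}\label{eq:LN}
f^{(k)}_{k+1,k+2}(N)\le 2^{O(\log_{(k-2)}N/\log_{(k-1)}N)}\qquad(k\ge4).
\end{equation}

For $k=4$, the bound (\ref{eq:LN}) comes from stepping up a $3$-graph along monotone sequences. A power saving in the exponent by that route would require $r_3(5,n)\ge 2^{n^{1+c}}$, which is not known. We obtain such a saving by using the non-monotone sequences as well. Our construction colors the pairs of a set at random, with colors of two very different densities and with an orthogonality condition over $\mathbb F_2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $s\ge6$ and all large $N$,
$$f^{(4)}_{5,s}(N)\le 2^{C(\log\log N)^{4/5}\log\log\log N}.$$
\end{theorem}

Stepping up further improves (\ref{eq:LN}) in every uniformity.

\begin{corollary}\label{cor}
For each $k\ge5$ and $s\ge k+2$, we have $f^{(k)}_{k+1,s}(N)\le 2^{(\log_{(k-2)}N)^{4/5+o(1)}}$.
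\end{corollary}

Theorem \ref{thm:main} is weaker than the conjectured bound. Our second theorem shows that this cannot be avoided within the method. For distinct $u,v\in\{0,\dots,2^D-1\}$, let $\delta(u,v)$ be the highest position at which their binary expansions differ. A \emph{stepping-up $4$-graph} is a $4$-graph on $\{0,\dots,2^D-1\}$ in which the status of a $4$-set $v_1<v_2<v_3<v_4$ is determined, by an arbitrary rule, from $(\delta(v_1,v_2),\delta(v_2,v_3),\delta(v_3,v_4))$. The $4$-graphs of \cite{DHLW1}, of \cite{LN} and of Theorem \ref{thm:main} are all of this kind.

\begin{theorem}\label{thm:barrier}
There is a constant $c>0$ such that every stepping-up $4$-graph $H$ with $N=2^D$ vertices, $D$ large, satisfies the following.
\begin{enumerate}
\item[(i)] If $H$ is $K^{(4)}_{10}$-free, then $\alpha_5(H)\ge(\log\log N)^{c\log\log\log N}$.
\item[(ii)] If $H$ is $K^{(4)}_{9}$-free, then $\alpha_5(H)\ge 2^{(\log\log N)^c}$.
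\end{enumerate}
\end{theorem}

Together with \cite{DHLW1}, this shows that stepping-up $4$-graphs attain the order in Conjecture \ref{conj} exactly when $s\ge11$. For $6\le s\le9$, they cannot improve Theorem \ref{thm:main} except in the value of the exponent $4/5$. Theorem \ref{thm:barrier} says nothing about other $4$-graphs, so it does not disprove the conjecture.

\section{Properties of the stepping-up technique}

We describe $\delta$ by binary trees, as He, Nie, Wigderson and Yu do in \cite{HNWY}. The elements of $\{0,\dots,D-1\}$ are called \emph{levels}. To each nonempty $S\subseteq\{0,\dots,2^D-1\}$ we assign a tree $T(S)$ with leaf set $S$. If $|S|=1$, it is a single leaf. Otherwise its root has level $x=\delta(\min S,\max S)$, and its left and right branches are $T(S_0)$ and $T(S_1)$, where $S_i$ consists of the elements of $S$ with digit $i$ in position $x$.

Internal vertices are called \emph{nodes}, and $|T|$ is the number of leaves, so $T$ has $|T|-1$ nodes. The \emph{height} is the largest number of nodes on a path from the root to a leaf. A \emph{branch} consists of a vertex and everything below it. We write $L(x)$ and $R(x)$ for the sets of nodes in the left and right branches of a node $x$. When a function of levels is applied to a node, it is applied to the level of that node. Incomparable nodes may have equal levels.

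A \emph{left chain} is a sequence of nodes $x_1,\dots,x_p$ with $x_{i+1}\in L(x_i)$. The \emph{left spine} is the left chain on the path to the leftmost leaf, and a \emph{left comb} is a tree whose nodes form a left chain. The right-hand notions are defined symmetrically. A \emph{subtree} of $T(S)$ is a tree $T(S')$ with $S'\subseteq S$. The \emph{complete} tree of height $r$ has $2^r$ leaves. The following properties are immediate.

\medskip
\textbf{Property I.} Levels decrease strictly from parent to child, and every binary tree labeled in this way is $T(S)$ for some $S$. In particular, a tree with at most $r$ distinct levels has at most $2^r$ leaves.

\medskip
\textbf{Property II.} The node sets of subtrees are the sets of nodes closed under taking lowest common ancestors. Subtrees inherit the levels and the relations $y\in L(x)$ and $y\in R(x)$.

\medskip
The tree of a $4$-set has three nodes $x,y,z$ in one of five shapes. Here $\delta_i=\delta(v_i,v_{i+1})$.
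$$\begin{array}{lll}
\LL(x,y,z): & y\in L(x),\ z\in L(y), & \delta_1<\delta_2<\delta_3;\\
\RR(x,y,z): & y\in R(x),\ z\in R(y), & \delta_1>\delta_2>\delta_3;\\
\LR(x,y,z): & y\in L(x),\ z\in R(y), & \delta_2<\delta_1<\delta_3;\\
\RL(x,y,z): & y\in R(x),\ z\in L(y), & \delta_2<\delta_3<\delta_1;\\
\BB(x;y,z): & y\in L(x),\ z\in R(x), & \delta_1<\delta_2>\delta_3.
\end{array}$$
A stepping-up $4$-graph is therefore the same thing as five relations on levels, which we denote by the same symbols. The first four require $x>y>z$, and the last requires $x>y$ and $x>z$. Four levels form an \emph{$\LL$-clique} if all their triples satisfy $\LL$, and similarly for $\RR$.

\medskip
\textbf{Property III.} A set $S$ is a clique if and only if every triple of nodes of $T(S)$ that has one of the five shapes satisfies the corresponding relation.

\medskip
\textbf{Property IV.} Each of the following in $T(S)$ gives a $K^{(4)}_5$ in $S$:
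\begin{enumerate}
\item[(a)] a left chain forming an $\LL$-clique, or a right chain forming an $\RR$-clique;
\item[(b)] nodes $y\in L(x)$, $z\in R(x)$, $z'\in L(z)$ with $\RL(x,z,z')$, $\BB(x;y,z)$ and $\BB(x;y,z')$;
\item[(c)] nodes $y\in L(x)$, $y'\in R(y)$, $z\in R(x)$ with $\LR(x,y,y')$, $\BB(x;y,z)$ and $\BB(x;y',z)$.
\end{enumerate}

We also need four standard facts about trees.

\begin{lemma}\label{lem:trees}
Let $T$ be a binary tree.
\begin{enumerate}
\item[(i)] If left chains in $T$ have at most $p$ nodes and right chains at most $q$, then $|T|\le\binom{p+q}{p}\le\min\{(p+1)^q,(q+1)^p\}$.
\item[(ii)] If the nodes are colored, and $m_i$ is the largest size of a subtree all of whose nodes have color $i$, then $|T|\le\prod_i m_i$.
\item[(iii)] If $T$ has height at most $h$ and no complete subtree of height $k\ge1$, then $|T|\le(h+1)^{k-1}$.
\item[(iv)] If $T$ is complete of height $i+j$ and its nodes are red or blue, then it has a red complete subtree of height $i$ or a blue one of height $j$.
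\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
In each part, apply induction to the two branches of the root. For (i), their parameters are $(p-1,q)$ and $(p,q-1)$. For (ii), if the root has color $i$, then $m_i$ is at least the sum of its values on the branches, and every other $m_j$ is at least the larger of its two values. For (iii), one branch has no complete subtree of height $k-1$, so $|T|\le h^{k-1}+h^{k-2}$ when $k\ge2$. For (iv), if the root is red, say, use the pair $(i-1,j)$ in both branches.
\end{proof}

\section{The upper bound for $f^{(4)}_{5,6}(N)$}

Let $n$ be a large integer, and put
$$D=2^{n^5},\qquad d=n^3,\qquad t=2^{34d},\qquad F=\mathbb F_2^{8d}.$$
We construct a $K^{(4)}_6$-free $4$-graph $H$ with $2^D$ vertices and $\alpha_5(H)\le 2^{O(n^4\log n)}$. Theorem \ref{thm:main} follows by taking $n=\lceil(\log\log N)^{1/5}\rceil$ and passing to an induced subgraph.

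Every pair of levels $x>y$ receives a color $\phi(x,y)=(a_{xy},b_{xy},u_{xy},v_{xy},W_{xy},X_{xy})$. All entries are chosen independently, as follows.
\begin{itemize}
\item $a_{xy}\in\{0,1,2,3\}$ takes each nonzero value with probability $2^{-n}$.
\item $b_{xy}\in\{0,1,2,3\}$ takes each nonzero value with probability $2^{-n^2}$.
\item $u_{xy}$ and $v_{xy}$ are uniform in $F$.
\item $W_{xy}$ and $X_{xy}$ are uniform among the subspaces of $F$ of dimensions $2d$ and $4d$, respectively.
\end{itemize}
Using the standard dot product on $F$, define four subsets of $F^2$:
$$\Gamma^0_{xz}=F\times F,\quad \Gamma^1_{xz}=W_{xz}\times X_{xz},\quad \Gamma^2_{xz}=W_{xz}^\perp\times F,\quad \Gamma^3_{xz}=W_{xz}\times X_{xz}^\perp .$$
Let $H$ be the stepping-up $4$-graph given by the following relations.
\begin{enumerate}
\item[] $\LL(x,y,z)$: \ $a_{xy},a_{yz}\ge1$, \ $a_{xz}=a_{xy}+a_{yz}$, \ and $u_{xy}\cdot u_{xz}=v_{xy}\cdot v_{xz}=1$.
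\item[] $\RR(x,y,z)$: \ $b_{xy},b_{yz}\ge1$ \ and $b_{xz}=b_{xy}+b_{yz}$.
\item[] $\LR(x,y,z)$: \ $a_{xy}=a_{xz}\in\{1,3\}$, \ $b_{yz}=0$, \ and $u_{xy}\ne0$.
\item[] $\RL(x,y,z)$: \ $b_{xy}=b_{xz}=0$, \ $a_{yz}\in\{0,2\}$, \ and $W_{xy}\cap W_{xz}=\{0\}$.
\item[] $\BB(x;y,z)$: \ $b_{xz}=0$ \ and $(u_{xy},v_{xy})\in\Gamma^{a_{xy}}_{xz}$.
\end{enumerate}
The additive rule on the values $1,2,3$ is the red/blue/green pattern of \cite{DHLW1}. Here these values are rare, and $\BB$ is restricted by the subspaces. The restriction removes the copies of $K^{(4)}_6$, but it is spread evenly enough to leave many copies of $K^{(4)}_5$.

To make the last point precise, call a subset of $F$ or $F^4$ \emph{dense} if it contains at least a $2^{-d/2}$ fraction of that space, and \emph{sparse} otherwise. A \emph{test of type $k$} is a condition on the colors joining a level $x$ to a $k$-tuple of distinct smaller levels. If the condition holds, the tuple \emph{passes the test at $x$}. We use the following tests.
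\begin{itemize}
\item $E_1(c,\cA)$, for $c\in\{1,3\}$ and dense $\cA\subseteq F^4$. A level $z$ passes if $b_{xz}\ne0$ or $(\Gamma^c_{xz}\times\Gamma^c_{xz})\cap\cA=\emptyset$.
\item $E_2(\cA)$, for dense $\cA\subseteq F$. A pair $(z,z')$ passes if $b_{xz}\neq0$, or $b_{xz'}\ne0$, or $W_{xz}\cap W_{xz'}\ne\{0\}$, or $W_{xz}^\perp\cap W_{xz'}^\perp\cap\cA=\emptyset$.
\item $E_3(\cA_1,\cA_2,\cA_3)$, for sparse $\cA_1,\cA_3\subseteq F^4$ and sparse $\cA_2\subseteq F$. A triple $(y_1,y_2,y_3)$ passes if $u_{xy_i}\in\cA_2\cup\{0\}$ for some $i$, or $(u_{xy_i},v_{xy_i},u_{xy_j},v_{xy_j})\in\cA_1\cup\cA_3$ for some $i<j$.
\end{itemize}

\begin{lemma}\label{lem:phi}
For large $n$, the coloring $\phi$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] Any $2^{7n}$ levels contain an $\LL$-clique. Any $2^{7n^2}$ levels contain an $\RR$-clique. Any $200n^3$ levels contain three with $b=0$ on all their pairs.
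\item[(b)] For all sets of levels $A\subseteq U$, at most $2^{-n/2}|A||U|+9n^4|U|$ pairs $(x,y)\in A\times U$ have $x>y$ and $a_{xy}\ne0$.
\item[(c)] There are no $20n^3$ levels $x_i$ and $20n^3$ disjoint pairs of levels, below all the $x_i$, such that each pair passes $E_2(F)$ at each $x_i$.
\item[(d)] Let $(k,j)$ be $(1,20n^3)$, $(2,20n^3)$ or $(3,40n^2)$. There are no distinct levels $x_1,\dots,x_j$, tests $E^1,\dots,E^j$ of type $k$, and $t$ disjoint $k$-tuples of levels, below all the $x_i$, such that each tuple passes $E^i$ at $x_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
We show that each property fails with probability $o(1)$.

(a) Among $m\ge4$ levels, a greedy choice gives $m^2/100$ four-element sets of which no two share a pair. Their colors are independent. Levels $x_1>\dots>x_4$ have $a_{x_ix_j}=j-i$ for all $i<j$ with probability $2^{-6n}$. The conditions on dot products hold with probability at least $2^{-12}$, as one sees by exposing the vectors one at a time. So the first statement fails with probability at most $D^m\exp(-2^{-6n-12}m^2/100)=o(1)$, where $m=2^{7n}$. The second is proved in the same way. The third fails with probability at most $D^m(18\cdot2^{-n^2})^{m^2/100}=o(1)$, where $m=200n^3$.

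(b) Write $\lambda$ for the stated bound. For fixed $A$ and $U$, the count is binomial with mean at most $3\cdot2^{-n}|A||U|$. It exceeds $\lambda$ with probability at most $(9\cdot2^{-n/2})^\lambda\le2^{-3n^5|U|}$. There are at most $(2D)^m$ choices of $(A,U)$ with $|U|=m$.

(c), (d) We first bound the probability of passing a test. Let $Y,Y'$ be independent uniform subspaces of $F$ of given dimensions, both at least $2d$, and let $\cA\subseteq F^4$ be dense. To generate $Y$, choose independent uniform vectors $g_1,g_1',\dots,g_d,g_d'$, and then a uniform subspace of the right dimension containing them. Generate $Y'$ in the same way from vectors $e_i,e_i'$. The $2^d-1$ nontrivial linear combinations of the points $(g_i,e_i,g_i',e_i')$ are uniform and pairwise independent in $F^4$, and they lie in $(Y\times Y')^2$. By Chebyshev's inequality,
$$\Pr\big((Y\times Y')^2\cap\cA=\emptyset\big)\le \frac{2^{d/2}}{2^d-1}\le2^{1-d/2}.$$
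Likewise, $Y$ misses a given dense subset of $F$ with probability at most $2^{1-d/2}$.

Now $X_{xz}^\perp$ is uniform of dimension $4d$. The space $W_{xz}^\perp\cap W_{xz'}^\perp$ has dimension at least $4d$, and it is uniform given its dimension. Also $\Pr(W_{xz}\cap W_{xz'}\ne\{0\})\le2^{-4d}$. Hence a test of type $1$ or $2$ is passed with probability at most
$$6\cdot2^{-n^2}+2^{-4d}+2^{1-d/2}\le2^{-n^2/2}.$$
A test of type $3$ is passed with probability at most $12\cdot2^{-d/2}\le2^{-n^3/4}$.

In both (c) and (d), it follows that a fixed tuple passes at all the $x_i$ with probability at most $2^{-10n^5}$, independently for disjoint tuples. So (c) fails with probability at most $(D^32^{-10n^5})^{20n^3}$. There are at most $2^{2^{33d}}$ tests of each type, so each case of (d) fails with probability at most $D^{j+3t}\,2^{j2^{33d}}\,2^{-10n^5t}\le2^{-5n^5t}$.
\end{proof}

From now on we fix such a coloring $\phi$.

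\subsection{$H$ is $K^{(4)}_6$-free}

The subspaces enter only through the next claim.

\begin{claim}\label{cl:orth}
\begin{enumerate}
\item[(i)] If $\LL(x,y,y')$ holds, then no $z$ satisfies both $\BB(x;y,z)$ and $\BB(x;y',z)$.
\item[(ii)] If $\LR(x,y,y')$ and $\RL(x,z,z')$ hold, then $\BB(x;y,z)$ and $\BB(x;y,z')$ do not both hold.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:orth}]
In (i) we have $1\le a_{xy}<a_{xy'}\le3$. Suppose that such a $z$ exists. If one of these two values is $2$, then one of $u_{xy},u_{xy'}$ lies in $W_{xz}$ and the other in $W_{xz}^\perp$. Otherwise $v_{xy}\in X_{xz}$ and $v_{xy'}\in X_{xz}^\perp$. Either way a dot product vanishes, contrary to $\LL$. In (ii), $a_{xy}$ is odd, so the two relations would put the nonzero vector $u_{xy}$ in $W_{xz}\cap W_{xz'}=\{0\}$.
\end{proof}

Suppose that $T$ is the tree of a $K^{(4)}_6$ in $H$. It has five nodes, and Property III applies to it.

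\begin{claim}\label{cl:noRR}
In $T$ we have $b_{xy}=0$ whenever $y\in R(x)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:noRR}]
Suppose that $y\in R(x)$ and $b_{xy}\ne0$. The relation $\BB$ forces $L(x)=\emptyset$. The relation $\RL$ forces $L(y)=\emptyset$, and also $y\notin L(y')$ for all $y'\in R(x)$. The relation $\LR$ shows that $x$ lies in no left branch. Thus $x$ and $y$ are on the right spine.

Any other node $x'$ of the right spine forms a right chain with $x$ and $y$. By $\RR$, it belongs to a pair with $b\ne0$, so $L(x')=\emptyset$ as well. Hence $T$ is a right comb $x_1,\dots,x_5$, and $\RR$ gives $b_{x_1x_5}=\sum_ib_{x_ix_{i+1}}\ge4$, which is impossible.
\end{proof}

Consequently $T$ has no right chain with three nodes. Let $x_1,\dots,x_p$ be its left spine, and put $r_i=|R(x_i)|$. Each $R(x_i)$ is a left chain, and $p+\sum_ir_i=5$. Additivity of $a$ gives $p\le4$. We record four more constraints.
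\begin{enumerate}
\item[(1)] $r_1\le2$. For a left chain of three nodes in $R(x_1)$, the relation $\RL$ makes all three values of $a$ even. Then $\LL$ makes one of them at least $4$.
\item[(2)] $r_i\le1$ for $i\ge2$. If $z\in R(x_i)$ and $z'\in L(z)$, then $\LR$ gives $a_{x_1z}=a_{x_1x_i}=a_{x_1z'}$, contrary to $\LL(x_1,z,z')$.
\item[(3)] $r_i=0$ for $i\le p-2$, by Claim \ref{cl:orth}(i) applied to $x_i,x_{i+1},x_{i+2}$.
\item[(4)] If $r_i\ge1$, then $a_{x_jx_i}$ is odd for all $j<i$, by $\LR$.
\end{enumerate}

If $p=4$, then $a_{x_1x_3}=a_{x_2x_4}=2$, so all $r_i$ vanish by (3) and (4). If $p=3$, then $r_2=r_3=1$ by (2) and (3). By (4), all three pairs of the spine then have odd $a$, contrary to additivity. If $p=2$, then $r_1=2$ and $r_2=1$, contrary to Claim \ref{cl:orth}(ii). If $p=1$, then $T$ has at most three nodes by (1). Every case is impossible, so $H$ is $K^{(4)}_6$-free.

\subsection{$\alpha_5(H)\le2^{O(n^4\log n)}$}

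Call a tree \emph{free} if its leaves span no $K^{(4)}_5$ in $H$. Subtrees of free trees are free. Put $h=2^{7n^2}$. By Lemma \ref{lem:phi}(a) and Property IV(a), in a free tree
\begin{equation}\label{eq:chains}
\text{left chains have fewer than $2^{7n}$ nodes, and right chains fewer than $h$.}
\end{equation}
In particular, its height is at most $2h$.

We look for two kinds of \emph{configurations}. An \emph{even pair} is a pair of nodes $(z,z')$ with $z'\in L(z)$ and $a_{zz'}\in\{0,2\}$. A \emph{neutral triple} is a right chain of three nodes with $b=0$ on all its pairs. Configurations are \emph{disjoint} if they share no level. By Lemma \ref{lem:phi}(a), Lemma \ref{lem:trees}(i) and (\ref{eq:chains}), every free tree with more than $M_1=2^{1400n^4}$ leaves contains a neutral triple.

\begin{observation}\label{obs:disjoint}
Suppose that every subtree of $T$ with more than $M$ leaves contains a configuration of a given kind, and that every subtree with at most $3m$ distinct levels has at most $M'$ leaves. Then every subtree with more than $MM'$ leaves contains $m$ disjoint configurations of that kind.
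\end{observation}

Indeed, choose the configurations one at a time. At each step, color the nodes according to whether their level has already been used, and apply Lemma \ref{lem:trees}(ii).

For $M\ge2$ and a free tree $T$ with $|T|\ge M$, the \emph{$M$-blocks} of $T$ are its minimal branches with at least $M$ leaves. No two of them share a leaf. Let $T^*$ be the subtree obtained by choosing one leaf from each block.

\begin{observation}\label{obs:blocks}
We have $|T|\le4hM|T^*|$. For every right (left) chain in $T^*$, some block lies in the right (left) branch of every node of the chain.
\end{observation}

The second statement is clear. For the first, every leaf lies in a maximal branch with fewer than $M$ leaves. The parent of that branch is on the path from the root of $T$ to the root of some block, and each such path has at most $2h$ nodes.

We first treat trees with few distinct levels, in which there is too little randomness to use Lemma \ref{lem:phi}(d).

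\begin{claim}\label{cl:rare}
Let $T$ be a free tree with at most $3t$ distinct levels, in which $a_{xy}\ne0$ whenever $y\in L(x)$. Then $|T|\le M_2$, where $M_2=2^{O(n^4\log n)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rare}]
Put $\theta=2^{1-n/2}$, and let $U$ be the set of levels of $T$. Let $k,r\ge0$ be integers such that left chains in $T$ have at most $k$ nodes and $|U|<\theta^{-r}$. We prove by induction on $k$ that
\begin{equation}\label{eq:rare}
|T|\le(|U|+1)(40n^4)^kh^r.
\end{equation}
If $k=0$ or $r=0$, then $T$ is a leaf. Otherwise, for each node $x$ of the right spine, let $T_x$ be its left branch and $U_x$ the set of levels of $T_x$. Then $|T|=1+\sum_x|T_x|$, and left chains in $T_x$ have at most $k-1$ nodes.

There are fewer than $h$ nodes $x$ with $|U_x|\le\theta|U|$. To each of them we apply the induction hypothesis with $r-1$. Together they contribute at most $(|U|+1)(40n^4)^{k-1}h^r$.

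Let $A$ be the set of the other spine nodes; their levels are distinct. By Lemma \ref{lem:phi}(b),
$$\sum_{x\in A}|U_x|\le2^{-n/2}|A||U|+9n^4|U|\le\frac12\sum_{x\in A}|U_x|+9n^4|U|.$$
Hence $\sum_{x\in A}(|U_x|+1)\le36n^4|U|$, and these nodes contribute at most $36n^4|U|(40n^4)^{k-1}h^r$. Adding the contributions proves (\ref{eq:rare}).

If $T$ has a left chain with $k$ nodes, then Lemma \ref{lem:phi}(b) gives $\binom k2\le2^{-n/2}k^2+9n^4k$, so $k\le19n^4$. Also $3t<\theta^{-70n^2}$. The claim follows from (\ref{eq:rare}) with $k=19n^4$ and $r=70n^2$.
\end{proof}

\begin{claim}\label{cl:few}
A free tree with at most $3t$ distinct levels has at most $M_3$ leaves, where $M_3=2^{O(n^4\log n)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:few}]
Let $T$ be such a tree, and put $M=2^{60n^3}M_2+1$. We may assume that $|T|\ge M$. By Claim \ref{cl:rare}, every subtree with more than $M_2$ leaves contains an even pair. By Property I and Observation \ref{obs:disjoint}, every $M$-block contains $20n^3$ disjoint even pairs.

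Color a node $x$ of $T^*$ red if $a_{xy}=0$ for some node $y\in L(x)$ of $T$, and blue otherwise. A blue subtree has at most $M_2$ leaves, by Claim \ref{cl:rare}.

Let $x$ be red, with $y$ as above. Every even pair $(z,z')$ in $R(x)$ passes $E_2(F)$ at $x$. Otherwise $\RL(x,z,z')$, $\BB(x;y,z)$ and $\BB(x;y,z')$ would all hold, contrary to Property IV(b). By Observation \ref{obs:blocks} and Lemma \ref{lem:phi}(c), a red subtree has no right chain with $20n^3$ nodes. By (\ref{eq:chains}) and Lemma \ref{lem:trees}(i), it has at most $2^{140n^4}$ leaves. Lemma \ref{lem:trees}(ii) now gives $|T|\le4hM\cdot2^{140n^4}M_2$.
\end{proof}

\begin{claim}\label{cl:many}
Let $T$ be a free tree and $M_0\ge1$ an integer. Suppose that either $T$ has no even pair, or every subtree with more than $M_0$ leaves has one. Then $|T|\le2^{O(n^4\log n)}M_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:many}]
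Put $M=M_0M_1\lceil M_3\rceil+1$, and assume that $|T|\ge M$. By Claim \ref{cl:few} and Observation \ref{obs:disjoint}, every $M$-block contains $t$ disjoint neutral triples. If $T$ has an even pair at all, then every block also contains $t$ disjoint even pairs.

Fix a node $x$ of $T^*$. Taking all nodes from $T$, define
\begin{align*}
\cA_2&=\{u_{xy}: y\in L(x),\ a_{xy}=2\},\\
\cA_c&=\{(u_{xy},v_{xy},u_{xy'},v_{xy'}): y\in L(x),\ y'\in R(y),\ a_{xy}=c,\ \LR(x,y,y')\}\qquad(c=1,3).
\end{align*}
Give $x$ the color $1$, $2$ or $3$ according to the first of the following cases that applies.

\medskip
\textbf{Case 1.} \emph{$\cA_c$ is dense for some $c\in\{1,3\}$.} Then every $z\in R(x)$ passes $E_1(c,\cA_c)$ at $x$. Otherwise some $y,y'$ in the definition of $\cA_c$ satisfy $\BB(x;y,z)$ and $\BB(x;y',z)$, contrary to Property IV(c).

\medskip
\textbf{Case 2.} \emph{$\cA_2$ is dense, or $a_{xy}=0$ for some $y\in L(x)$.} Then every even pair in $R(x)$ passes $E_2(\cA_2)$, or respectively $E_2(F)$, at $x$. Otherwise Property IV(b) applies, as in Claim \ref{cl:few}. In this case $T$ has an even pair of the form $(x,y)$, so every block contains $t$ disjoint even pairs.

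\medskip
\textbf{Case 3.} \emph{$\cA_1,\cA_2,\cA_3$ are sparse, and $a_{xy}\ne0$ for all $y\in L(x)$.} Then every neutral triple $(y_1,y_2,y_3)$ in $L(x)$ passes $E_3(\cA_1,\cA_2,\cA_3)$ at $x$. Indeed, if some $a_{xy_i}=2$, then $u_{xy_i}\in\cA_2$. Otherwise $a_{xy_i}=a_{xy_j}\in\{1,3\}$ for some $i<j$, and then either $u_{xy_i}=0$ or $\LR(x,y_i,y_j)$ holds.

\medskip
By Observation \ref{obs:blocks} and Lemma \ref{lem:phi}(d), a subtree of color $1$ or $2$ has no right chain with $20n^3$ nodes, and a subtree of color $3$ has no left chain with $40n^2$ nodes. By (\ref{eq:chains}) and Lemma \ref{lem:trees}(i), their sizes are at most $2^{140n^4}$, $2^{140n^4}$ and $h^{40n^2}=2^{280n^4}$. Lemma \ref{lem:trees}(ii) gives $|T|\le4hM\cdot2^{560n^4}$.
\end{proof}

Claim \ref{cl:many} with $M_0=1$ shows that a free tree with no even pair has at most $M_4=2^{O(n^4\log n)}$ leaves. So every free tree satisfies the hypothesis of the claim with $M_0=\lceil M_4\rceil$. A second application gives $\alpha_5(H)\le2^{O(n^4\log n)}$, and Theorem \ref{thm:main} is proved.

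\section{Proof of Corollary \ref{cor}}

By monotonicity it suffices to take $s=k+2$. The corollary then follows from Theorem \ref{thm:main} and the next lemma, applied with $D=\lceil\log N\rceil$, by induction on $k$. Sharper recursions are in \cite[Theorems 4.5 and 4.6]{FHLL}. We include this version because its proof is short.

\begin{lemma}\label{lem:step}
For $k\ge5$, we have $f^{(k)}_{k+1,k+2}(2^D)\le\big(2f^{(k-1)}_{k,k+1}(D)+1\big)^{k-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $G$ be a $K^{(k-1)}_{k+1}$-free $(k-1)$-graph on the levels with $\alpha_k(G)=m=f^{(k-1)}_{k,k+1}(D)$. Let $Y(i,j)$ be the tree whose left branch is a right comb with $i$ leaves and whose right branch is a left comb with $j$ leaves. Declare a $k$-set to be an edge if its tree has the shape $Y(2,k-2)$ or $Y(3,k-3)$, or is a left or right comb whose levels form an edge of $G$.

A left or right chain with $m+1$ nodes yields a $K^{(k)}_{k+1}$. So does a subtree of shape $Y(3,k-2)$, and the complete tree of height $k$ contains such a subtree. By Lemma \ref{lem:trees}(iii), a set with no $K^{(k)}_{k+1}$ has at most $(2m+1)^{k-1}$ elements.

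Now suppose that a $(k+2)$-set is a clique, and that the branches of its root have $i$ and $j$ leaves. We say that a $k$-subset \emph{splits as} $(i',j')$ if it has $i'$ leaves on the left and $j'$ on the right. If $i\ge k-1$, then the subsets splitting as $(k-1,1)$ are left combs, so the left branch is a left comb. When $j=1$, the whole tree is then a left comb, and its levels form a $K^{(k-1)}_{k+1}$ in $G$. When $j\ge2$, a subset splitting as $(k-2,2)$ has a left comb with at least three leaves as its left branch, so it is not an edge.

The case $j\ge k-1$ is excluded in the same way, using the splits $(1,k-1)$ and $(2,k-2)$. Hence $4\le i,j\le k-2$. But then a subset splitting as $(i,j-2)$ is not an edge.
\end{proof}

\section{Proof of Theorem \ref{thm:barrier}}

Let $H$ be a $K^{(4)}_{10}$-free stepping-up $4$-graph, and put
$$h=\lfloor(\log D)^{1/8}\rfloor,\quad\eps=2^{-h},\quad\sigma=2^{-h^3},\quad\kappa=2^{-h^4},\quad\gamma=2^{-h^5},\quad\rho=2^{-h^6}.$$
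We may assume that $\alpha_5(H)<2^h$, since otherwise both conclusions hold. Looking at combs, we see that any $2^h$ levels contain an $\LL$-clique and an $\RR$-clique. By averaging, every set $Y$ of at least $2^h$ levels contains
\begin{equation}\label{eq:super}
\text{at least $\eps^4|Y|^4$ $\LL$-cliques and at least $\eps^4|Y|^4$ $\RR$-cliques.}
\end{equation}

Say that a labeled tree \emph{avoids} one of the five relations if no triple of nodes of that shape satisfies it.

\begin{observation}\label{obs:avoid}
Suppose that a tree avoids $\LL$ and $\RR$, and that it avoids either $\BB$ or both $\LR$ and $\RL$. Then its leaves span no $K^{(4)}_5$.
\end{observation}

Indeed, consider a subtree with four nodes. If they lie on one path, then two of the three turns have the same direction, which gives a triple of shape $\LL$ or $\RR$. Otherwise the subtree has both a triple of shape $\BB$ and three nodes on one path.

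We find a large tree of this kind inside the tree given by the next lemma. A \emph{labeling} assigns levels to nodes, decreasing from parent to child. The \emph{mirror image} of $H$ is obtained by reversing the order of its vertices, which interchanges left and right.

\begin{lemma}\label{lem:host}
After replacing $H$ by its mirror image if necessary, the complete tree of height $h$ has labelings $x_1,x_2$ with the following properties.
\begin{enumerate}
\item[(a)] For $j\in\{1,2\}$ and $q\in L(p)$, the truth of $\LL(x_j(p),x_j(q),x_j(q'))$ is the same for all $q'\in L(q)$. The analogous statement holds for $R$ and $\RR$.
\item[(b)] At least one of the following holds.
\begin{enumerate}
\item[(b1)] The labeling $x_1$ avoids $\BB$.
\item[(b2)] Both labelings avoid $\LR$. Moreover, whenever $q\in R(p)$, there is an index $i=i(p,q)$ such that $\RL(x_i(p),x_j(q),x_j(q'))$ fails for all $j\in\{1,2\}$ and $q'\in L(q)$.
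\end{enumerate}
\end{enumerate}
If $H$ is $K^{(4)}_9$-free, then all the indices in (b2) can be taken to be $1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:host}]
We label the tree from the root downwards. Each node $q$ receives a \emph{reservoir}, a set of levels from which all labels in its branch are taken. After labeling $q$, we choose a left and a right reservoir, inside its own and below its labels.

To obtain (a), we then \emph{refine} these reservoirs as in the argument of Erd\H{o}s and Rado \cite{ERa}. On the left, we keep the largest class of levels $w$ that agree on the truth of $\LL(x_j(p),x_j(q),w)$ for both $j$ and all ancestors $p$ of $q$. On the right we do the same with $\RR$. Refining keeps at least an $\eps^2$ fraction of a reservoir, and at least an $\eps$ fraction if $x_1=x_2$.

Call a set $U$ of levels \emph{$\BB$-dense} if the following holds for all $x\in U$ and all $Y,Z\subseteq U$ below $x$ with $|Y|,|Z|\ge\rho|U|$: at least $\eps^3|Y||Z|$ pairs $(y,z)\in Y\times Z$ satisfy $\BB(x;y,z)$.

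\medskip
\textbf{Case 1.} \emph{No set of at least $\sqrt D$ levels is $\BB$-dense.} We take $x_1=x_2$ and give the root the set of all levels. At a node with reservoir $U$, choose $x,Y,Z$ showing that $U$ is not $\BB$-dense, and use $x$ as the label.

At least half of the levels $y\in Y$ satisfy $\BB(x;y,z)$ for at most $2\eps^3|Z|$ levels $z\in Z$. Refine the set of these $y$, and label the whole left branch from it. Then refine $Z$, and delete every $z$ for which $\BB(x;y,z)$ holds with some label $y$ of the left branch. This removes at most $2^{h+1}\eps^3|Z|\le\eps|Z|/2$ levels. Label the right branch from what is left.

Each reservoir is at least a $\rho\eps/2$ fraction of that of its parent, and $(\rho\eps/2)^hD\ge\sqrt D$. So the process can be completed, and (b1) holds.

\medskip
\textbf{Case 2.} \emph{Some $U$ with $|U|\ge\sqrt D$ is $\BB$-dense.} From now on all levels are taken from $U$. Call a labeling of a tree \emph{good} if every triple of shape $\LL$, $\RR$, $\LR$ or $\RL$ satisfies its relation. The next claim is a version of the usual greedy embedding into bi-dense graphs; compare \cite{GRR}.

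\begin{claim}\label{cl:glue}
Let $m\le9$. If $H$ is $K^{(4)}_{m+1}$-free, then every tree with $m$ nodes has fewer than $\gamma|U|^m$ good labelings.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:glue}]
Suppose not. There are at most $36$ triples of shape $\BB$, and we impose their conditions one at a time. Assume that $\mu|U|^m$ good labelings satisfy the conditions imposed so far, where $\mu\ge\gamma(\eps^3/2)^{36}\ge2\rho$. Let $(x;y,z)$ be the next triple.

No other condition involves both $y$ and $z$. So once all other labels are fixed, the admissible labels of $(y,z)$ form a product $Y\times Z$. The products with $|Y||Z|<\mu|U|^2/2$ account for at most half of the labelings. In the other products we have $|Y|,|Z|\ge\rho|U|$. Hence at least $\mu\eps^3|U|^m/2$ labelings satisfy the new condition too. At the end some labeling satisfies all conditions, and Properties I and III give a $K^{(4)}_{m+1}$.
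\end{proof}

Call a pair $x>y$ \emph{left-extendable} if $\LR(x,y,w)$ holds for at least $\kappa|U|$ levels $w$. Call $x$ \emph{left-rich} if there are at least $\kappa|U|^3$ $\LL$-cliques $x>y_1>y_2>y_3$ with $(x,y_1)$ left-extendable. Define \emph{right-extendable} and \emph{right-rich} in the same way, with $\RL$ and $\RR$.

Consider the tree with root $x$, left spine $x,y_1,y_2,y_3$ and right spine $x,z_1,z_2,z_3$, with one more node as the right child of $y_1$ and one as the left child of $z_1$. It has nine nodes. If $\kappa|U|$ levels were both left-rich and right-rich, it would have at least $\kappa^5|U|^9$ good labelings, contrary to Claim \ref{cl:glue}. So, passing to the mirror image if necessary, we may assume that the set $U_1$ of levels that are not left-rich has size at least $|U|/3$. Call $Y\subseteq U_1$ \emph{large} if $|Y|\ge\sigma|U|$.

\begin{claim}\label{cl:left}
Every large set $Y$ contains at least $\eps^4|Y|^2/2$ pairs that are not left-extendable.
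\end{claim}

\begin{proof}[Proof of Claim \ref{cl:left}]
At most $\kappa|U|^3|Y|\le\eps^4|Y|^4/2$ of the $\LL$-cliques in $Y$ begin with a left-extendable pair. The claim follows from (\ref{eq:super}).
\end{proof}

Say that an ordered pair of levels $(x,x')$, possibly equal, \emph{guards} a set $Z$ of smaller levels if, for each $z\in Z$, fewer than $\kappa|U|$ levels $w\in Z$ satisfy both $\RL(x,z,w)$ and $\RL(x',z,w)$.

\begin{claim}\label{cl:right}
In every large set $Y$, at least $\eps^9|Y|^2$ ordered pairs $(x,x')$ guard some $Z\subseteq Y$ with $|Z|\ge\eps^9|Y|$. If $H$ is $K^{(4)}_9$-free, we may also require that $(x,z)$ is not right-extendable for any $z\in Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:right}]
Call a triple satisfying $\RR(x,x',z)$ \emph{blocked} if fewer than $\kappa|U|$ levels $w$ satisfy all of $\RR(x,x',w)$, $\RL(x,z,w)$ and $\RL(x',z,w)$. Call an $\RR$-clique $x>z_1>z_2>z_3$ \emph{open} if $(x,z_1)$ is right-extendable and $(x,z_1,z_2)$ is not blocked.

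Suppose that $Y$ contains $\eps^4|Y|^4/2$ open cliques. Let $X$ be the set of $x\in Y$ that begin at least $\eps^4|Y|^3/4$ of them, so $|X|\ge\eps^4|Y|/4$. Consider the tree with left spine $x,y_1,y_2,y_3$ and right spine $x,z_1,z_2,z_3$, with one more node as the left child of each of $z_1$ and $z_2$. Choose its left spine to be an $\LL$-clique in $X$ and its right spine to be an open clique. By (\ref{eq:super}), this tree has at least
$$\eps^4|X|^4\cdot\frac{\eps^4|Y|^3}{4}\cdot\kappa^2|U|^2\ge\gamma|U|^9$$
good labelings, contrary to Claim \ref{cl:glue}.

By (\ref{eq:super}), therefore, $Y$ contains at least $\eps^4|Y|^2/4$ pairs that are not right-extendable, or at least $\eps^4|Y|^3/4$ blocked triples. In the first case, let $Z(x,x')$ be the set of $z\in Y$ below $x$ and $x'$ for which neither $(x,z)$ nor $(x',z)$ is right-extendable. In the second, let it be the set of $z\in Y$ for which $(x,x',z)$ is blocked. In both cases $(x,x')$ guards $Z(x,x')$, and $\sum_{x,x'}|Z(x,x')|\ge2\eps^9|Y|^3$; in the first case this uses the Cauchy--Schwarz inequality. The first statement follows by averaging.

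If $H$ is $K^{(4)}_9$-free, omit the left child of $z_2$ and apply Claim \ref{cl:glue} with $m=8$. The same count shows that fewer than $\eps^4|Y|^4/2$ of the $\RR$-cliques in $Y$ begin with a right-extendable pair, so the first case occurs.
\end{proof}

We now label the tree, starting with the reservoir $U_1$. We maintain the following for every labeled node $p$.
\begin{itemize}
\item The pair $(x_1(p),x_2(p))$ guards the right reservoir of $p$.
\item For every $w$ in the left reservoir of $p$, neither $(x_1(p),w)$ nor $(x_2(p),w)$ is left-extendable.
\item Both reservoirs are at least an $\eps^{30}$ fraction of the reservoir of $p$.
\end{itemize}
Since $\eps^{30h+7}/3\ge\sigma$, all sets to which we apply the last two claims are large.

Let $q$ be the next node, let $Y$ be its reservoir, and let $P$ be the set of nodes $p$ with $q\in R(p)$. Take the pairs $z>w$ in $Y$ that are not left-extendable. Discard those that satisfy both $\RL(x_1(p),z,w)$ and $\RL(x_2(p),z,w)$ for some $p\in P$. At most $h\kappa|U||Y|$ pairs are discarded, so at least $\eps^4|Y|^2/4$ remain, by Claim \ref{cl:left}. By the pigeonhole principle, there are indices $i(p,q)$ for $p\in P$ and a set $G$ of at least $\eps^6|Y|^2$ remaining pairs such that
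$$\RL(x_{i(p,q)}(p),z,w)\text{ fails for all $p\in P$ and all $(z,w)\in G$.}$$
If $H$ is $K^{(4)}_9$-free, the last part of Claim \ref{cl:right} allows us to discard all pairs with $\RL(x_1(p),z,w)$ instead, and then every index is $1$.

Put $Y_w=\{z:(z,w)\in G\}$. At least $\eps^6|Y|/2$ levels $w$ have $|Y_w|\ge\eps^6|Y|/2$. Apply Claim \ref{cl:right} to each of these sets $Y_w$. By averaging, some ordered pair $(x,x')$ is obtained for at least $\eps^{27}|Y|/8$ levels $w$. Put $x_1(q)=x$ and $x_2(q)=x'$.

These levels $w$ form the left reservoir. For the right reservoir, take a set $Z\subseteq Y$ supplied by Claim \ref{cl:right} for $(x,x')$, so that $|Z|\ge\eps^{15}|Y|/2$. Delete from $Z$ every $w$ for which $\LR(x_j(p),x_j(q),w)$ holds with some $j$ and some $p$ with $q\in L(p)$. None of these pairs $(x_j(p),x_j(q))$ is left-extendable, so at most $2h\kappa|U|$ levels are deleted. After refining, both reservoirs have size at least $\eps^{30}|Y|$.

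The deletions ensure that both labelings avoid $\LR$. Both $(x_1(q),w)$ and $(x_2(q),w)$ belong to $G$ for every $w$ in the left reservoir of $q$, which gives the rest of (b2).
\end{proof}

It remains to remove $\LL$, $\RR$ and $\RL$. The first two are handled by the following lemma.

\begin{lemma}\label{lem:extract}
Let $m\ge2$ and $r\ge1$. In a complete tree of height at least $(2r)^{m-1}$, mark some pairs $(p,q)$ with $q\in L(p)$. If no left chain with $m$ nodes has all its pairs marked, then some complete subtree of height $r$ has no marked pair.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:extract}]
The cases $m=2$ and $r=1$ are trivial, and we use induction on $m+r$. Color a node of the left branch red if it forms a marked pair with the root, and blue otherwise. We have $(2r)^{m-1}\ge1+(2r)^{m-2}+(2r-2)^{m-1}$. So Lemma \ref{lem:trees}(iv) gives a red complete subtree of height $(2r)^{m-2}$ or a blue one of height $(2r-2)^{m-1}$.

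In the first case, apply induction with $m-1$ inside the red subtree. In the second, apply induction with $r-1$ to the blue subtree and to the right branch, and join the two results at the root.
\end{proof}

Take the tree from Lemma \ref{lem:host}, and fix $j\in\{1,2\}$. Mark $(p,q)$, where $q\in L(p)$, if $\LL(x_j(p),x_j(q),x_j(q'))$ holds for some $q'\in L(q)$. By (a), a left chain with eight nodes and all pairs marked would extend by one more node to a $K^{(4)}_{10}$. So Lemma \ref{lem:extract} applies with $m=8$, and it gives a complete subtree on which $x_j$ avoids $\LL$. The same works for $\RR$. Properties (a) and (b) pass to subtrees. After four applications we have a complete subtree $T$ of height $r\ge(\log D)^{\Omega(1)}$ on which both labelings avoid $\LL$ and $\RR$.

If (b1) holds, or if all the indices are $1$, then Observation \ref{obs:avoid} applies to $T$ with the labeling $x_1$. This gives $\alpha_5(H)\ge2^r$. Since $\log D=\log\log N$, part (ii) follows, and so does part (i) in these cases.

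In the remaining case (b2) holds. Define $g(0)=1$ and $g(r)=g(r-1)+g(\lfloor(r-1)/2\rfloor)$. We claim that a complete subtree of height $r$ contains a subtree with $g(r)$ leaves in which $i(p,q)$ depends only on $p$. Indeed, keep the root $p$ and apply induction to the left branch. In the right branch, use Lemma \ref{lem:trees}(iv) to pass to a complete subtree of height $\lfloor(r-1)/2\rfloor$ on which $i(p,\cdot)$ is constant, and apply induction there.

The function $g$ is increasing and satisfies $g(r)\ge(r/2)\,g(\lfloor r/4\rfloor)$, so $g(r)\ge2^{\Omega((\log r)^2)}$. By Lemma \ref{lem:trees}(ii), there is a further subtree with at least $\sqrt{g(r)}$ leaves in which all indices equal the same $j$. On this subtree the labeling $x_j$ avoids $\LL$, $\RR$, $\LR$ and $\RL$. Observation \ref{obs:avoid} gives
$$\alpha_5(H)\ge\sqrt{g(r)}\ge2^{\Omega((\log\log D)^2)}=(\log\log N)^{\Omega(\log\log\log N)},$$
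which proves part (i). \hfill$\Box$

\section{Concluding Remarks}

We have neither proved nor disproved Conjecture \ref{conj}. For $6\le s\le10$, the known bounds are now
$$(\log\log N)^{\Omega(1)}\le f^{(4)}_{5,s}(N)\le2^{(\log\log N)^{4/5+o(1)}}.$$
By Theorem \ref{thm:barrier}, a proof of the conjecture for any of these $s$ needs $4$-graphs that are not of stepping-up type. We suspect instead that the conjecture fails in this range, so that the condition $s\ge11$ in \cite{DHLW1} is best possible. To prove this one would have to extend Theorem \ref{thm:barrier} to arbitrary $4$-graphs. Our argument does not do so, because it relies on each edge being determined by three levels.

The exponent $4/5$ comes from balancing the probabilities $2^{-n}$ and $2^{-n^2}$ against the dimension $d=n^3$, and we have no reason to think it is optimal. It would be interesting to find the best exponent that a stepping-up $4$-graph can attain for $6\le s\le 9$. For $s=10$, we do not know whether the conclusion of Theorem \ref{thm:barrier}(ii) holds.

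\end{document}
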